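# Allocating Online with Priorities and Preferences: Robustness, Hedging, and Optimal Rates

Claude

*Autonomous unpublished manuscript*

## Abstract

Medical supplies, school seats and housing are often handed out as agents arrive, while the outcome is judged afterwards against quotas, priorities and stability. For several such problems, the loss relative to hindsight is known to stay bounded as the number $T$ of arrivals grows. The general arguments for this need hindsight solutions that vary continuously with demand, a property that can fail once agents have preferences or want bundles.

We characterize exactly when bounded loss is possible. Our result covers i.i.d. arrivals of finitely many types and every requirement described by a finite union of polytopes. When the arrival distribution is known, the optimal loss is $O(1)$ if some valid plan for the expected demand can be repaired after every small change in demand, and it is $\Theta(\sqrt T)$ otherwise. We take this characterization in two directions:

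1. Learning while allocating: When the distribution is unknown, the optimal loss is $\Theta(T^{2/3})$, $\Theta(\sqrt T)$ or $\tilde O(T^{1/3})$. Two geometric conditions decide which, and all three exponents occur.

2. Two-sided preferences and complementarities: With strict rankings and random participation, online stable matching has bounded loss if and only if the expected market has a unique stable allocation. Two categories and three types already force loss $\Theta(\sqrt T)$, or $\Theta(T^{2/3})$ with learning. Bounded loss returns in every such market with a known distribution if admission is immediate but placement may wait.

## 1 Introduction

An institution that rations a scarce good must often answer each applicant before seeing the next, although its decisions are audited only at the end. The audit can take several forms:

*Vaccine Reserves*: A clinic splits its doses among categories, each with its own priority order. Nobody who was turned away should outrank a recipient in the category that served that recipient.

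*Rolling Admissions*: Students rank programs and are placed as they apply. No student should prefer a program that has an empty seat or that admitted someone of lower priority.

*Refugee Resettlement*: A family needs housing and school places together, and the two providers may rank families differently.

In each case, the audit depends only on how many agents of each type received each treatment. The outcomes that pass it satisfy one of several systems of linear inequalities, one for each choice of cutoffs, and so they usually form a non-convex set. We summarize the problem here and formalize it in Section 2.

> **The Online Valid Allocation Problem**
> - $T$ agents arrive in sequence, with i.i.d. types from a finite set.
> - Each agent immediately and irrevocably receives one of finitely many actions.
> - The valid type–action frequencies form a finite union of polytopes.
> - The loss is the distance from the final counts to a valid outcome.

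Banerjee, Eichhorn and Kempe (2023) studied the first example. They showed that priority-respecting allocations can be found as maximum-weight matchings, and used this to obtain an online policy whose expected loss does not depend on $T$. They also showed that rank-based weights of this kind cannot in general produce stable matchings, and they left two-sided preferences and complementarities as open directions.

Their online guarantee belongs to a line of results that derive bounded loss from the sensitivity properties of linear programs. These results give sufficient conditions. They do not say whether a problem that lacks this structure needs a better algorithm or admits none.

### 1.1 Our Contributions

We answer this question for all problems of the above form. Informally, our main result (Theorem 1) says:

> *With a known distribution, the optimal loss is bounded if and only if there is a valid plan for the expected demand such that every nearby demand has a nearby valid plan. Otherwise it is of order $\sqrt T$.*

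We call such a plan *robust*. Robustness is a condition at a single point: the hindsight solution may still jump along boundaries that pass through the expected demand. The reason these jumps are affordable is as follows. They have size about $\sqrt T$, so a policy can absorb them until about $\sqrt T$ rounds remain. After that, the forecast of total demand moves by only about $T^{1/4}$. It therefore crosses a boundary with probability about $T^{-1/4}$, at a cost of about $T^{1/4}$.

We then develop two extensions.

1. **Unknown distributions.** In Section 4, we show that the cost of learning depends on the existence of a *hedge*, a way to treat early arrivals that suits every nearby distribution. Hedges and robust plans together separate three regimes (Theorem 2).

2. **Preferences, bundles and non-concave objectives.** Section 5 applies the characterization to these settings. The table gives the worst-case rates for markets with priorities.

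| Market | Known distribution | Unknown distribution |
|---|---|---|
| Indifferent agents | $O(1)$ (Banerjee et al., 2023) | $O(\log T)$ |
| Preferences, placement on arrival | $\Theta(\sqrt T)$ | $\Theta(T^{2/3})$ |
| Preferences, placement at the end | $O(1)$ | $O(\log T)$ |
| Preferences over bundles | $\Theta(\sqrt T)$ | $\Theta(T^{2/3})$ |

Our policies keep all their commitments inside one valid plan, so they never exceed a quota. Our lower bounds hold for all policies. The rates describe growth in $T$ for a fixed market whose quotas scale with $T$.

### 1.2 Related Work

Reserve systems with category-specific priorities were introduced by Pathak et al. (2021), and Aziz and Brandl (2021) showed how to find a maximum-size allocation in them. The online version is due to Banerjee et al. (2023).

Bounded loss for online linear allocation was proved by Jasin and Kumar (2012) under a non-degeneracy assumption. Arlotto and Gurvich (2019), Bumpensanti and Wang (2020) and Vera and Banerjee (2021) proved it without that assumption, and Li, Wang and Zhang (2024) treat unknown distributions. Freund and Zhao (2023) obtain it for a non-linear overbooking objective.

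The closest work is that of Banerjee and Freund (2020). We use their model, in which only type–action counts matter. They give general sufficient conditions for bounded loss, based on Lipschitz behavior of optimal solutions. Our algorithm borrows infrequent re-planning from this literature, and it borrows the rule of taking the most heavily planned action from Vera and Banerjee. To our knowledge, the treatment of discontinuous solutions and the matching necessary condition are new.

Robust plans are analogous to the essential fixed points of Fort (1950). Theorem 2 resembles the classification of partial monitoring games (Bartók et al., 2014), although our policies observe every arrival in full.

Online stable marriage with unit capacities was studied by Khuller, Mitchell and Vazirani (1994) and Babichenko et al. (2019). Our stable plans are the stable allocations of Baïou and Balinski (2002). The sensitivity of multiple stable matchings to small imbalances was observed by Azevedo and Leshno (2016) and by Ashlagi, Kanoria and Leshno (2017); we determine its cost online. With bundles, finding a stable outcome is PPAD-complete even for totally unimodular constraints (Csáji, 2026). Accordingly, our general theorems concern achievable loss and make no claim about running time.

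## 2 Model

**Types, Actions and Plans.** There is a finite set $\Theta$ of types. Each type has a finite, nonempty set of actions, and $E$ is the set of type–action pairs. A *plan* is a probability vector $x\in\mathbb R^E$. Its *demand* $\pi x$, defined by $(\pi x)_\theta=\sum_a x_{\theta,a}$, lies in the simplex $\mathcal D$ of distributions on $\Theta$. Norms and distances are $\ell_1$ unless stated otherwise.

**Definition 1 (Specification).** A *specification* is a set $V=P_1\cup\dots\cup P_J$ of plans, where each $P_j$ is a nonempty polytope, such that $V(y)=\{x\in V:\pi x=y\}$ is nonempty for every $y\in\mathcal D$. Plans in $V$ are *valid*.

**Arrivals and Policies.** The types of $T$ agents are drawn i.i.d. from a distribution $p$. The policy knows $T$, $V$ and a polytope $\mathcal P\subseteq\mathcal D$ that contains $p$. Every distribution in $\mathcal P$ has all coordinates at least $p_{\min}>0$. The distribution is *known* if $\mathcal P=\{p\}$.

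On seeing an agent, the policy either takes an action or *skips* the agent. It may randomize. After $t$ rounds, let $N_t\in\mathbb Z^\Theta$ count the arrivals and let $X_t\in\mathbb Z^E$ count the actions. Let $S=T-\|X_T\|$ be the number of skips.

**Loss.** The loss of an outcome and the optimal loss are
$$\ell=\min_{x\in V}\|X_T-Tx\|,\qquad R_T=\inf_{\text{policies}}\ \sup_{p\in\mathcal P}\ \mathbb E_p[\ell].$$
We call a minimizer $x$ a *nearest plan*. Since $\|Tx\|=T$ and $\|N_T-\pi X_T\|=S$, a nearest plan satisfies
$$S\le\ell\qquad\text{and}\qquad\|N_T-T\pi x\|\le2\ell.\tag{1}$$
Section 5 relates $\ell$ to envy, waste and regret.

**Definition 2 (Safe Policy).** A policy is *safe* if on every sample path $X_T\le Tx$ coordinatewise for some $x\in V$. For a safe policy, $\ell=S$.

**Standard Tools.** The constants $c,C>0$ and all asymptotic notation may depend on $V$ and $\mathcal P$, but not on $T$ or on $p\in\mathcal P$. We take $T$ to be large. We use the variance and Hoeffding bounds
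$$\mathbb E\|N_t-tp\|^2\le|\Theta|\,t,\qquad \Pr\big[\|N_t-tp\|\ge\lambda\sqrt t\big]\le Ce^{-c\lambda^2}.\tag{2}$$

We also use *Hoffman's bound* (Hoffman, 1952). If $Az\le b$ is feasible, then a point that violates each row by at most $\varepsilon$ is within $C_A\varepsilon$ of a solution, where $C_A$ depends only on $A$. An infeasible system has a positive minimum violation. So, within a fixed finite family of systems, a small enough violation $\varepsilon$ guarantees a solution at distance $O(\varepsilon)$.

## 3 A Characterization of Bounded Loss

The following property decides the optimal loss when the distribution is known.

> **Definition 3 (Robust Plan).** A plan $x\in V(p)$ is *robust* if $\operatorname{dist}(x,V(y))\to0$ as $y\to p$ in $\mathcal D$.

**Theorem 1.** *Let $V$ be any specification, and let $p$ be known. If $V(p)$ contains a robust plan, then $R_T=O(1)$. Otherwise $R_T=\Theta(\sqrt T)$. Safe policies attain both upper bounds.*

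We describe the local geometry of $V$ in Section 3.1, give the algorithm in Section 3.2, and prove the lower bound in Section 3.3.

### 3.1 The Local Geometry of Valid Plans

Let $Q_j=\pi P_j$. Fix a finite set $\mathcal H$ of non-constant vectors $h\in\mathbb R^\Theta$, with $\|h\|_\infty=1$, such that each $Q_j$ is cut out of $\mathcal D$ by some of the inequalities $h\cdot y\ge0$. Two points of $\mathcal D$ lie in the same *cell* if every $h\in\mathcal H$ has the same sign ($-$, $0$ or $+$) on both. Each $Q_j$ is a union of cells. So is
$$U(x)=\bigcup\{Q_j: x\in P_j\}\qquad\text{for } x\in V.$$

**Lemma 1.** *There is a constant $L\ge1$ with the following property. For every $j$ and $x\in P_j$, some $L$-Lipschitz map $g_j:Q_j\to P_j$ satisfies $\pi g_j(y)=y$ and $g_j(\pi x)=x$. Moreover, $x\in V(p)$ is robust if and only if $U(x)$ is a neighborhood of $p$ in $\mathcal D$.*

*Proof.* Let $g_j(y)$ be the Euclidean projection of $x$ onto $\{z\in P_j:\pi z=y\}$. By Hoffman's bound these sets vary continuously with $y\in Q_j$, so $g_j$ is continuous.

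If $g_j(y)$ lies in the relative interior of a face $F$ of $P_j$, then it is also the projection of $x$ onto $\{z\in\operatorname{aff}F:\pi z=y\}$. This is an affine function of $y$ whose linear part depends only on $F$. A continuous map on a convex set that agrees at each point with one of finitely many affine maps is Lipschitz, with the largest of their constants. This gives $L$.

If $U(x)$ is a neighborhood of $p$, the maps $g_j$ show that $x$ is robust. Conversely, the polytopes that do not contain $x$ are at positive distance from it. So if $x$ is robust, every $y$ near $p$ has a valid plan in a polytope that contains $x$. ∎

Given $x\in V$, put $y_0=\pi x$ and $U=U(x)$. Define the *local rule* of $x$ by $f(y)=g_j(y)$, where $j$ is the least index with $x\in P_j$ and $y\in Q_j$. This index is constant on cells. Hence $f:U\to V$ satisfies
$$\pi f(y)=y,\qquad \|f(y)-f(y')\|\le L\|y-y'\|\ \text{ if $y'=y_0$ or if $y,y'$ share a cell.}\tag{3}$$
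The rule may be discontinuous between cells.

### 3.2 Tracking a Discontinuous Rule

Suppose that the current action counts $X$ satisfy $X\le Y$. To *follow* $Y$ means to give an agent of type $\theta$ an action $a$ that maximizes the *residual* $Y_{\theta,a}-X_{\theta,a}$, and to skip the agent if this maximum is below $1$. Following $Y$ preserves $X\le Y$.

**Lemma 2.** *A policy that follows $Y$ from some round to the end skips at most $\|N_T-\pi Y\|+|E|$ agents in those rounds.*

*Proof.* Suppose that type $\theta$ has $k_\theta$ actions and is skipped in those rounds. Then all its residuals are below $1$, so $(\pi X_T)_\theta>(\pi Y)_\theta-k_\theta$. It is therefore skipped at most $(N_T-\pi Y)_\theta+k_\theta$ times. Sum over these types. ∎

Our algorithm re-plans each time the remaining horizon halves. Let $s_k=\lfloor T/2^k\rfloor$ and $t_k=T-s_k$. *Epoch* $k$ consists of rounds $t_k+1,\dots,t_{k+1}$. For $k\ge1$, let $y_k=N_{t_k}/t_k$. Set
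$$\gamma=\frac{p_{\min}}{16|E|},\qquad\delta=\frac{\gamma}{8L}.$$

> **Algorithm 1: Tracking**
>
> **Input:** a point $y_0\in U\subseteq\mathcal D$ and a map $f:U\to V$ satisfying (3). Write $Y_k=Tf(y_k)$.
>
> For $k=0,1,\dots$:
> 1. Follow $Y_k$ during epoch $k$.
> 2. Continue to the next epoch if $s_k\ge1/\gamma$ and both tests pass:
>    - **[T1]** Every coordinate of $Ty_k-N_{t_{k+1}}$ is at least $p_{\min}s_k/4$.
>    - **[T2]** $y_{k+1}\in U$ and $\|Y_{k+1}-Y_k\|\le\gamma s_k$.
> 3. Otherwise, follow $Y_k$ until round $T$ and stop.

**Proposition 1.** *Algorithm 1 is safe. Suppose that $d=\|p-y_0\|\le\delta$ and that $U$ contains every point of $\mathcal D$ within distance $r$ of $p$. Then*
$$\mathbb E[S]=O\big(1+d\sqrt T+Te^{-cr^2T}\big).$$
*If $f$ is $L$-Lipschitz on all of $U$, the term $d\sqrt T$ can be dropped.*

The proof needs to know that the arrivals are unlikely to be near a cell boundary, even when they deviate from their mean.

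**Lemma 3.** *For $h\in\mathcal H$, $t\ge2$, $v\ge1$ and $\lambda\ge0$,*
$$\Pr\big[\,|h\cdot N_t|\le v\ \text{ and }\ \|N_t-tp\|\ge\lambda\sqrt t\,\big]\le Cv\,e^{-c\lambda^2}/\sqrt t.$$

*Proof.* Split the $t$ arrivals into two halves. On the stated event, the counts of one half deviate from their mean by at least $\lambda\sqrt t/2$. For a given half, this has probability at most $Ce^{-c\lambda^2}$ by (2).

Condition on that half. The other half contributes to $h\cdot N_t$ a sum of bounded i.i.d. variables. Their variance is bounded below, because $h$ is non-constant and every $p_\theta\ge p_{\min}$. By the Berry–Esseen theorem, this sum lies in any given interval of length $2v$ with probability $O(v/\sqrt t)$. ∎

*Proof of Proposition 1.* **Safety.** Consider an epoch $i$ after which the algorithm continues. By [T1], the residuals of each type sum to at least $p_{\min}s_i/4$ throughout that epoch. Every chosen action therefore has residual at least $4\gamma s_i\ge4$ before it is taken, and at least $2\gamma s_i$ afterwards. In particular, nobody is skipped.

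When the algorithm switches to $Y_{k+1}$, a pair last used in epoch $i\le k$ has, by [T2], residual at least
$$2\gamma s_i-\gamma(s_i+\dots+s_k)\ge0.$$
Unused pairs have count zero. Hence $X\le Y_{k+1}$ at the switch, and the algorithm is safe.

Let $Z_k=\|N_T-Ty_k\|=\|N_T-N_{t_k}-s_ky_k\|$, so that $Z_k\le2s_k$. If $Y_k$ is the last target, Lemma 2 gives $S\le Z_k+|E|$. Thus
$$\mathbb E[S]\le O(1)+\sum_{k:\,s_k\ge1/\gamma}\mathbb E\big[Z_k\,\mathbf 1\{\text{a test fails after epoch }k\}\big].\tag{4}$$

**Atypical epochs.** Let $n_k=s_k-s_{k+1}\in[s_k/2,\,2s_k/3]$ be the length of epoch $k$, and let $w_k$ be its empirical distribution. Call the epoch *typical* if
$$\|y_k-p\|\le\delta,\qquad\|w_k-p\|\le\delta,\qquad y_{k+1}\in U.$$
We have $\|y_0-p\|\le\delta$, and $t_k\ge T/2\ge s_k$ for $k\ge1$. By (2), the epoch is atypical with probability at most $Ce^{-cs_k}+Ce^{-cr^2T}$. Since $Z_k\le 2s_k$, atypical epochs contribute $O(1+Te^{-cr^2T})$ to (4).

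**Typical epochs.** In a typical epoch, each coordinate of $Ty_k-N_{t_{k+1}}=s_ky_k-n_kw_k$ is at least $(p_{\min}/3-2\delta)s_k$, so [T1] passes. Also,
$$T(y_{k+1}-y_k)=\frac{T}{t_{k+1}}\,n_k(w_k-y_k),\tag{5}$$
so $LT\|y_{k+1}-y_k\|\le4L\delta s_k=\gamma s_k/2$. Hence [T2] passes if $y_k$ and $y_{k+1}$ share a cell. It always passes if $f$ is $L$-Lipschitz, which proves the last claim of the proposition.

In general, comparing both targets with $Y_0$ through (3) gives
$$\|Y_{k+1}-Y_k\|\le2LT\|y_k-y_0\|+\gamma s_k/2.$$
A test can therefore fail after a typical epoch only if $k\ge1$ and both of the following events occur:
$$B_k=\{y_k\text{ and }y_{k+1}\text{ lie in different cells}\},\qquad B_k'=\{T\|y_k-y_0\|>2\delta s_k\}.$$

**Crossing a boundary.** Fix $k\ge1$. Put $\sigma_k=s_k/\sqrt T$, $\xi=\sqrt T\,\|y_k-p\|$, and
$$F=\sqrt{s_k}+\|N_T-N_{t_k}-s_kp\|+n_k\|w_k-p\|.$$
The variable $F$ is independent of $N_{t_k}$, and $\mathbb E[F^2]=O(s_k)$. Since $s_k\|y_k-p\|\le\xi\sqrt{s_k}$, the definition of $Z_k$ and (5) give
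$$Z_k\le F(1+\xi),\qquad T\|y_{k+1}-y_k\|\le2F(1+\xi).$$
On $B_k$, some $h\in\mathcal H$ changes sign. Then $|h\cdot y_k|\le\|y_{k+1}-y_k\|$, and so $|h\cdot N_{t_k}|\le2F(1+\xi)$.

Condition on $F$, split according to $\xi\in[j,j+1)$, and apply Lemma 3 to each $h$. This yields
$$\mathbb E\big[Z_k(1+\xi)^2\,\mathbf 1_{B_k}\big]\le C\,\frac{\mathbb E[F^2]}{\sqrt T}\sum_{j\ge0}(j+2)^4e^{-cj^2}=O(\sigma_k).\tag{6}$$

Let $\Lambda=(1+d\sqrt T)/\delta$. The $\sigma_k$ decrease geometrically, so by (6) the typical epochs with $\sigma_k\le\Lambda$ contribute $O(\Lambda)$ to (4). If $\sigma_k>\Lambda$, then $B_k'$ implies $\xi>2\delta\sigma_k-d\sqrt T>\delta\sigma_k$. In that case (6) gives $\mathbb E[Z_k\mathbf 1_{B_k\cap B'_k}]=O(1/\sigma_k)$, and these terms sum to $O(1)$. ∎

### 3.3 The Cost of Having No Robust Plan

When $p\in Q_j$, let $\Gamma_j$ be the cone generated by $Q_j-p$. It is a closed subset of $H_0=\{z:\sum_\theta z_\theta=0\}$. Since $Q_j$ is a polytope, it is contained in $p+\Gamma_j$ and coincides with it near $p$. For a set $I$ of such indices, write $\Gamma_I=\bigcup_{j\in I}\Gamma_j$.

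**Proposition 2.** *If $V(p)$ has no robust plan, then every policy has $\mathbb E_p[\ell]=\Omega(\sqrt T)$.*

*Proof.* Call $I$ *compatible* if the polytopes $P_j$, $j\in I$, have a common point in $V(p)$. That point is not robust, so $\Gamma_I\ne H_0$ by Lemma 1. Since $\Gamma_I$ is a closed cone, we can fix a unit ball $W_I\subseteq H_0$ at distance at least $1$ from it. For $I=\emptyset$, take any unit ball.

For $z\in\mathbb R^E$ and $\eta>0$, let
$$I(z)=\{j:\text{some }x\in P_j\text{ has }\|x-z\|\le2\eta\text{ and }\|\pi x-p\|\le3\eta\}.$$
If $I(z)\neq\emptyset$, then $z$ violates the system "$\pi z=p$, and $z\in P_j$ for all $j\in I(z)$" by $O(\eta)$. By Hoffman's bound, we can fix $\eta\in(0,1)$ so small that $I(z)$ is always compatible.

Let $t=\lceil(1-\eta)T\rceil$ and $I=I(X_t/T)$. Consider the event
$$G=\big\{(N_T-Tp)/\sqrt T\in W_I\big\}.$$
With probability at least $1/2$, we have $\|N_t-tp\|\le2\sqrt{|\Theta|T}$. Condition on such a history, which also determines $I$. Then $G$ asks that the centered counts of the remaining rounds, divided by $\sqrt T$, land in a unit ball whose center lies in a fixed bounded set. Every such ball contains one of finitely many fixed open balls. The scaled counts converge to a Gaussian with full support in $H_0$. Hence $\Pr[G]\ge c$.

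On $G$, we have $\|N_T/T-p\|\le\eta$ for large $T$. If $\ell>\eta T$, there is nothing to prove. Otherwise, a nearest plan $x$ satisfies $\|x-X_t/T\|\le2\eta$ and, by (1), $\|\pi x-p\|\le3\eta$. It thus lies in some $P_j$ with $j\in I$, so $\pi x-p\in\Gamma_I$. By (1) and the choice of $W_I$,
$$2\ell\ge\|N_T-T\pi x\|\ge\sqrt T.\qquad∎$$

*Proof of Theorem 1.* If $x\in V(p)$ is robust, run Algorithm 1 with its local rule. By Lemma 1, Proposition 1 applies with $d=0$ and a constant $r>0$, and gives loss $O(1)$.

Otherwise, Proposition 2 gives the lower bound. Following $Tx$ for any $x\in V(p)$ has loss $O(\sqrt T)$, by Lemma 2 and (2). ∎

**Corollary 1.** *For known $p$, we have $R_T=O(1)$ if $V(p)$ is a single plan, or if $h\cdot p\neq0$ for all $h\in\mathcal H$.*

*Proof.* In the first case, the plan is robust because $V$ is compact. In the second, the cell of $p$ is open in $\mathcal D$, so every plan in $V(p)$ is robust by Lemma 1. ∎

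## 4 Allocating with an Unknown Distribution

A policy that does not know $p$ must act while it learns. The question is whether its early actions can be absorbed by whichever plan it later needs. For a map $\alpha$ that assigns an action to each type, write $m_\alpha(x)=\min_\theta x_{\theta,\alpha(\theta)}$.

> **Definition 4 (Hedge).** The map $\alpha$ is a *hedge* at $p\in\mathcal P$ if, for some $\eta>0$, every $y\in\mathcal P$ with $\|y-p\|\le\eta$ has a plan $x\in V(y)$ with $m_\alpha(x)\ge\eta$.

A robust plan yields a hedge: choose for each type an action in its support. The three cases below are therefore exclusive and exhaustive. By a *Lipschitz rule* we mean a Lipschitz map $f:\mathcal D\to V$ with $\pi f(y)=y$. All values of such a rule are robust.

**Theorem 2.** *Let $V$ be any specification.*

*(a) If some $p\in\mathcal P$ has no hedge, then $R_T=\Theta(T^{2/3})$.*

*(b) If every $p\in\mathcal P$ has a hedge but some $p\in\mathcal P$ has no robust plan, then $R_T=\Theta(\sqrt T)$.*

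*(c) If every $p\in\mathcal P$ has a robust plan, then $R_T=O((T\log T)^{1/3})$. If there is a Lipschitz rule, then $R_T=O(\log T)$.*

*Safe policies attain all the upper bounds.*

Appendix A shows that the exponent $1/3$ cannot be lowered. We prepare the proof with the lower bound for (a) and a uniform version of robustness for (c).

**Proposition 3.** *If $p\in\mathcal P$ has no hedge, then $R_T=\Omega(T^{2/3})$.*

*Proof.* For each $\alpha$, let $I_\alpha$ be the set of $j$ for which $P_j$ contains a plan $x$ with $\pi x=p$ and $m_\alpha(x)>0$. If $\mathcal P\subseteq p+\Gamma_{I_\alpha}$, then every $y\in\mathcal P$ near $p$ lies in some $Q_j$ with $j\in I_\alpha$. Lemma 1 would then make $\alpha$ a hedge. So there are $\rho\in(0,1]$ and vectors $v_\alpha\in\mathcal P-p$ such that each $v_\alpha$ is at distance at least $\rho$ from $\Gamma_{I_\alpha}$.

Put $p_\alpha=p+\varepsilon v_\alpha\in\mathcal P$. For small $\varepsilon>0$, we claim that
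$$x\in V\ \text{ and }\ \|\pi x-p_\alpha\|<\rho\varepsilon\quad\Longrightarrow\quad m_\alpha(x)\le3L\varepsilon.\tag{7}$$
Indeed, such an $x$ lies in some $P_j$ with $j\notin I_\alpha$, and $\|\pi x-p\|\le3\varepsilon$. For small $\varepsilon$, this forces $p\in Q_j$. Lemma 1 then gives a plan in $P_j$ with demand $p$ within $3L\varepsilon$ of $x$. That plan has $m_\alpha=0$, which proves (7).

Now fix a policy. Let $t=\lceil T^{2/3}\rceil$ and $\kappa=p_{\min}/(2|E|+2)$. Let $G_\alpha$ be the event that $m_\alpha(X_t)\ge\kappa t$ or that at least $\kappa t$ of the first $t$ agents are skipped. If every type arrives at least $p_{\min}t/2$ times in the first $t$ rounds, then some $G_\alpha$ occurs. Hence some $\alpha$ has $\Pr_p[G_\alpha]\ge b$, where $b>0$ does not depend on the policy or on $T$.

Take $\varepsilon=\zeta T^{-1/3}$ for a small constant $\zeta$. The laws of the first $t$ arrivals under $p$ and $p_\alpha$ have relative entropy $O(t\varepsilon^2)=O(\zeta^2)$. By Pinsker's inequality, $\Pr_{p_\alpha}[G_\alpha]\ge b/2$. By (2), under $p_\alpha$ we also have $\|N_T-Tp_\alpha\|\le\rho\varepsilon T/2$ with probability tending to $1$.

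Suppose that both events occur and that $\ell<\rho\varepsilon T/4$. By (1), a nearest plan satisfies the hypothesis of (7). Either alternative in $G_\alpha$ then gives
$$\ell\ge\kappa t-3L\varepsilon T\ge\kappa t/2$$
for small $\zeta$. So under $p_\alpha$, we have $\ell=\Omega(T^{2/3})$ with constant probability. ∎

**Lemma 4.** *Suppose that every point of $\mathcal P$ has a robust plan. For all small enough $\varepsilon>0$ and all $y\in\mathcal P$, there is $x\in V$ such that $\|\pi x-y\|\le C\varepsilon$ and $U(x)$ contains every $z\in\mathcal D$ with $\|z-y\|\le\varepsilon$.*

*Proof.* Consider the following linear system in $y_0\in\mathcal P$, with one constraint for each $h\in\mathcal H$:
$$h\cdot y_0=0\ \text{ if }|h\cdot y|\le\varepsilon,\qquad\operatorname{sign}(h\cdot y)\,h\cdot y_0\ge0\ \text{ otherwise}.$$
Only finitely many systems arise in this way, and $y$ violates this one by at most $\varepsilon$. Hoffman's bound gives a solution $y_0$ within $C\varepsilon$ of $y$. Let $x\in V(y_0)$ be robust.

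Let $\|z-y\|\le\varepsilon$. Whenever $|h\cdot y|>\varepsilon$, the sign of $h\cdot z$ equals that of $h\cdot y$. It follows that all points $y_0+\lambda(z-y_0)$ with $0<\lambda\le1$ lie in the cell of $z$. For small $\lambda$, they lie in $U(x)$ by Lemma 1. As $U(x)$ is a union of cells, it contains $z$. ∎

*Proof of Theorem 2.* The lower bounds are Propositions 2 and 3.

For the upper bounds, the *estimate* from a set of arrivals is the point of $\mathcal P$ nearest to their empirical distribution. Its error is at most twice the empirical error. To *sample for $t$ rounds* means to skip the first $t$ agents, compute their estimate $\hat p$, and then run a horizon-$T$ policy on the fresh arrivals until the agents run out. This preserves safety and adds at most $t$ skips.

(a) Sample for $t=\lceil T^{2/3}\rceil$ rounds, then follow $Tx$ for some $x\in V(\hat p)$. By Lemma 2 and (2), the loss is $O(t+T/\sqrt t)=O(T^{2/3})$.

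(b) By compactness, there are finitely many $p_i\in\mathcal P$, with hedges $\alpha_i$ and constants $\eta_i\le 1/2$, whose balls of radius $\eta_i/2$ cover $\mathcal P$. Let $\eta=\min_i\eta_i$. Sample for $\lceil\sqrt T\rceil$ rounds, and choose $i$ with $\|\hat p-p_i\|\le\eta_i/2$.

Play $\alpha_i$ for $\lfloor\eta T\rfloor$ rounds, and let $y$ be the estimate from these rounds. If $\|y-p_i\|>\eta_i$, replace $y$ by $p_i$. This happens with probability at most $Ce^{-c\sqrt T}$. Choose $x\in V(y)$ with $m_{\alpha_i}(x)\ge\eta_i$. The action counts so far are at most $Tx$, so we can follow $Tx$ to the end. Since $\mathbb E\|y-p\|=O(T^{-1/2})$, Lemma 2 gives loss $O(\sqrt T)$.

(c) Sample for $t=\lceil(T\log T)^{1/3}\rceil$ rounds. Let $\varepsilon=C\sqrt{(\log T)/t}$, with $C$ so large that $\|\hat p-p\|\le\varepsilon/2$ with probability at least $1-1/T$. Apply Lemma 4 at $\hat p$, and run Algorithm 1 with the local rule of the resulting plan. On the likely event, Proposition 1 applies with $d=O(\varepsilon)$ and $r=\varepsilon/2$. The loss is $O(t+\varepsilon\sqrt T)=O((T\log T)^{1/3})$.

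Given a Lipschitz rule, enlarge $L$ to cover its constant. Sample for $O(\log T)$ rounds, so that $\|\hat p-p\|\le\delta$ with probability at least $1-1/T$. Then apply the last claim of Proposition 1 with $U=\mathcal D$ and $y_0=\hat p$. ∎

## 5 Priorities, Preferences, and Complementarities

We now apply the two theorems in three case studies.

### 5.1 Two-Sided Preferences

Each category $c\in\mathcal C$ has $q_cT$ units, which we take to be a positive integer. It also has a weak priority order $\succeq_c$ over its eligible types. The actions of type $\theta$ are its eligible categories and rejection. It ranks them by a weak order $\succeq_\theta$, with rejection strictly last.

A plan $x$ is *stable* if $\sum_\theta x_{\theta,c}\le q_c$ for all $c$, and
$$x_{\theta,a}>0\ \text{ and }\ c\succ_\theta a\quad\Longrightarrow\quad c\text{ is full, and }x_{\theta',c}=0\text{ for all }\theta'\prec_c\theta.$$
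Stable plans exist for every demand (Baïou and Balinski, 2002, after breaking ties). Fixing the permitted support and the full categories gives a polytope, so the stable plans form a specification $V$.

We treat skipped agents as rejected, and we measure an outcome that respects the quotas in two ways:

> **Priority loss $\Delta_p$:** the number of agents who strictly prefer, to their own outcome, a category that served someone of strictly lower priority.
>
> **Waste $\Delta_w$:** the largest number of agents who can simultaneously move to unused units that they strictly prefer.

**Lemma 5.** *A safe policy has $\Delta_p+\Delta_w\le3S$. Every outcome without skips that respects the quotas has $\ell=O(\Delta_p+\Delta_w)$. Hence Theorems 1 and 2 also hold for the loss $\Delta_p+\Delta_w$.*

*Proof.* Let $X_T\le Tx$ with $x$ stable. An agent who is not skipped does not count towards $\Delta_p$, and strictly prefers only categories that are full in $x$. Those categories have at most $S$ unused units in total. So $\Delta_p\le S$ and $\Delta_w\le2S$.

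For the second claim, max-flow min-cut gives a set $\mathcal C'\subseteq\mathcal C$ such that $\Delta_w$ is the number of unused units in $\mathcal C'$ plus the number of agents who strictly prefer some category outside $\mathcal C'$. Delete these agents and those counted in $\Delta_p$.

Every plan that is supported on the pairs of the remaining agents, respects the quotas and fills $\mathcal C'$ is stable. The remaining counts, divided by $T$, violate this linear system by at most $(\Delta_p+\Delta_w)/T$. If this quantity is small, apply Hoffman's bound. If not, use $\ell\le2T$. ∎

An *empty type* is one that is eligible nowhere. It models a round in which nobody applies.

**Theorem 3.** *The following hold for the loss $\mathbb E[\Delta_p+\Delta_w]$.*

*(i) Suppose that all orders are strict, there is an empty type, and $p$ is known. The optimal loss is $O(1)$ if $p$ has exactly one stable plan, and $\Theta(\sqrt T)$ otherwise.*

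*(ii) In some market with two categories and three types, the optimal loss is $\Theta(\sqrt T)$ for a known distribution, and $\Theta(T^{2/3})$ when $\mathcal P$ is a line segment.*

*(iii) Suppose that only admission is decided on arrival, and that admitted agents are placed in categories after round $T$. Then every market has loss $O(1)$ for a known distribution, and $O(\log T)$ for an unknown one.*

The main tool is a version of the classical counting argument for stable matchings (see Gale and Sotomayor, 1985; Azevedo and Leshno, 2016).

**Lemma 6.** *Let all orders be strict, and fix the mass $y_\theta$ of each type. Let $x$ be stable for quotas $q$, and let $x'$ be stable for quotas $q'\le q$. Then $x'$ rejects at least as much of each type as $x$. If $q'_c<q_c$ for all $c$, then for every $i$, each type has at least as much mass in its top $i$ choices under $x$ as under $x'$.*

*Proof.* Represent type $\theta$ by agents $(\theta,u)$ with $u\in[0,y_\theta)$. Within a type, let smaller $u$ have higher priority. Realize each plan by giving consecutive half-open intervals to the actions, in order of preference. Stability then says that a category which an agent strictly prefers is filled by agents who outrank her.

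Let $B$ be the set of agents who strictly prefer $x'$, and let $\mathcal C'$ be the set of categories they occupy in $x'$. Suppose that $b\in B$ occupies $c$ in $x'$. Then in $x$, category $c$ is filled by agents who outrank $b$. By stability of $x'$, each of them either stays in $c$ or belongs to $B$.

So the occupants of $\mathcal C'$ under $x$, whose mass is $\sum_{c\in\mathcal C'}q_c$, all occupy $\mathcal C'$ under $x'$. If every quota decreases, this forces $\mathcal C'=B=\emptyset$, which is the second claim. In any case they leave no room in $\mathcal C'$, so almost every member of $B$ was served in $x$. This is the first claim. ∎

*Proof of Theorem 3.* (i) If the stable plan is unique, apply Corollary 1. Conversely, let $x^*\in V(p)$ be robust, and let $x\in V(p)$ be arbitrary. We show that $x=x^*$.

For $\lambda$ near $1$, multiply the masses of all non-empty types by $\lambda$, and let the empty type absorb the difference. By robustness, these demands have stable plans $x^\lambda\to x^*$. On the non-empty types, $x^\lambda/\lambda$ is stable for masses $p$ and quotas $q/\lambda$.

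Let $\lambda\downarrow1$ in Lemma 6. Then each type has at least as much mass in its top $i$ choices under $x$ as under $x^*$. Letting $\lambda\uparrow1$ gives the reverse inequality. Hence $x=x^*$, and Theorem 1 completes the proof.

(ii) Take two categories with $q_1=q_2=1/3$, and three types that are eligible in both:

| Preferences | Priorities |
|---|---|
| $A$ and $C$: $\ 1\succ2$ | Category 1: $\ B\succ A\succ C$ |
| $B$: $\ 2\succ1$ | Category 2: $\ A\succ B\succ C$ |

Let $\mathcal P$ consist of the distributions $(\frac13+\varepsilon,\frac13+\varepsilon,\frac13-2\varepsilon)$ on $(A,B,C)$ with $|\varepsilon|\le\frac1{12}$. Some mass is always rejected, so every stable plan fills both categories.

If $\varepsilon<0$, some of type $C$ is served. If it is served in category 2, then all of $B$ is there as well, so category 1 also serves some $C$. In either case category 1 serves some $C$, and hence all of $A$ is in category 1.

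If $\varepsilon>0$, some of $A$ or $B$ is rejected. If some $A$ is rejected, then category 2 serves only $A$, so some $B$ is rejected as well. In either case some $B$ is rejected, and hence none of $A$ is in category 1.

Thus no action for type $A$ can be part of a hedge at $\varepsilon=0$. There is then no robust plan at $\varepsilon=0$ either. Apply Theorems 1 and 2.

(iii) Break all ties, and merge the categories into a single action "admit". The image of $V$ under this linear map is a specification. By Lemma 6 with $q'=q$, it has exactly one plan for each demand. By Lemma 1, this plan is Lipschitz on each $Q_j$. Covering line segments by the $Q_j$ shows that it is Lipschitz on $\mathcal D$. Theorems 1 and 2 therefore give safe policies with $\mathbb E[S]=O(1)$ and $\mathbb E[S]=O(\log T)$, respectively.

At the end, safety provides a stable plan $x$ such that $Tx$ covers the admitted and rejected counts. Scale each type's served mass in $Tx$ down to its admitted count, which removes mass at most $S$. By integrality of flows, we can place all admitted agents within the support of $x$, with each category's load rounded up or down. The argument of Lemma 5 then gives $\Delta_p+\Delta_w\le3S+|\mathcal C|$. ∎

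The worst-case exponent $2/3$ does not depend on having finitely many types. The following bound uses the one-time learning method of Devanur and Hayes (2009).

**Proposition 4.** *Let $m$ categories rank agents by real scores, and let agents be i.i.d. from an arbitrary unknown distribution. A polynomial-time policy achieves $\mathbb E[\Delta_p+\Delta_w]=O((m\log T)^{1/3}T^{2/3})$, with an absolute constant.*

*Proof.* Let $t=\lceil(m\log T)^{1/3}T^{2/3}\rceil$. We may assume $t<T$, since otherwise the bound is trivial. Break ties in scores by independent lottery numbers, and break ties in preferences in a fixed order.

Skip $t$ agents, and compute a stable matching of them for quotas $\lceil q_ct\rceil$. Give each full category its lowest admitted score as a cutoff. The other categories have no cutoff. An agent *requests* her favorite eligible category among those whose cutoff she meets, so each sampled agent requests her match. Grant each later request if a unit remains, and otherwise skip the agent.

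Consider the events "the request lies in $\mathcal C'$", over all cutoff vectors and all $\mathcal C'\subseteq\mathcal C$. They induce at most $2^m(t+1)^m$ patterns on $t$ agents. By the Vapnik–Chervonenkis inequality, the sampled and true request frequencies differ in expected $\ell_1$ norm by $O(\sqrt{m\log T/t})$, uniformly over cutoffs.

The skips and the unused units in categories with cutoffs therefore total $O(t+T\sqrt{m\log T/t})$ in expectation. Only skipped agents can count towards $\Delta_p$ or strictly prefer a category without a cutoff. ∎

### 5.2 Complementarities

Now let an action be a *bundle*, consisting of one unit from each category in a set. Each category ranks the type–bundle pairs that use it. A plan is stable if it respects the quotas and satisfies the following condition. Whenever $x_{\theta,a}>0$ and $\theta$ strictly prefers $a'$ to $a$, some category in $a'$ is full and serves no pair ranked below $(\theta,a')$.

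Such plans exist for every demand by Scarf's lemma (Scarf, 1967; see Aharoni and Fleiner, 2003). As before, they form a specification, so Theorems 1 and 2 apply. In particular, $R_T$ is always $O(T^{2/3})$. For known $p$ it is $O(\sqrt T)$, and it is bounded if the stable plan is unique. Complementarities alone can destroy bounded loss.

**Proposition 5.** *There is a market in which each type wants a single bundle of at most two units, and $R_T=\Theta(\sqrt T)$ for a known distribution.*

*Proof.* Take categories $1,\dots,4$, with indices modulo 4 and quotas $(\frac3{10},\frac1{10},\frac1{10},\frac1{10})$. Type $e_i$ wants $\{i,i+1\}$, and category $i$ ranks $e_i$ above $e_{i-1}$. A fifth type wants $\{1\}$ and has top priority there. Let $p$ be uniform.

Consider a demand near $p$ in which the fifth type has mass $\frac15-\varepsilon$. It is fully served, leaving $\frac1{10}+\varepsilon$ of category 1. Let $x_i$ be the served mass of $e_i$. Each $e_i$ is partly rejected. So for each $i$, either category $i+1$ is full, or category $i$ is full and $x_{i-1}=0$.

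Each $e_i$ uses one odd and one even category. If $\varepsilon>0$, some odd category is not full. If it is category 3, then $x_1=0$. If it is category 1, then $x_4=\frac1{10}$, and so $x_1<\varepsilon$.

If $\varepsilon<0$, some even category is not full. It cannot be category 4, since then $x_3=\frac1{10}$ would fill it. So it is category 2, and $x_1=\frac1{10}+\varepsilon$.

Thus $x_1$ jumps at $\varepsilon=0$, and no plan for $p$ is robust. ∎

### 5.3 Objectives and Indifferent Agents

Let $g$ be a continuous piecewise affine function on plans, not necessarily concave, and let $g^*(y)=\max\{g(x):\pi x=y\}$. A policy that never skips has *regret* $T\big(g^*(N_T/T)-g(X_T/T)\big)$.

**Corollary 2.** *Theorems 1 and 2 give the optimal expected regret, where $V(y)$ is the set of maximizers for demand $y$.*

*Proof.* The function $g^*$ is Lipschitz, because a plan for $y$ can be rescaled to a plan for $y'$ at distance $\|y-y'\|$. It is piecewise affine, as the maximum of finitely many linear programming values.

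Hence $\phi=g^*\circ\pi-g$ is continuous, piecewise affine and nonnegative, and its zero set $V$ is a specification. Lipschitz continuity gives $\phi=O(\operatorname{dist}(\cdot,V))$. Hoffman's bound on each piece gives the reverse inequality. Finally, replacing the skips of a safe policy by arbitrary actions at most doubles $\ell$. ∎

A linear program with a fixed objective and lexicographic tie-breaking has an optimum that is Lipschitz in the right-hand side (Mangasarian and Shiau, 1987). So concave objectives have a Lipschitz rule, which recovers the bounded-regret results for linear allocation.

The same reasoning covers the indifferent agents of Banerjee et al. (2023), whose valid plans are the stable plans of maximum size. Following their approach, maximize the mass served and then minimize the total priority rank. This is a Lipschitz rule. A safe policy serves at most $2S$ agents fewer than the maximum and has $\Delta_p\le S$. We recover their $O(1)$ rate, and we obtain $O(\log T)$ when the distribution is unknown.

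## 6 Conclusion

For polyhedral requirements and a known distribution, bounded loss is equivalent to the existence of one robust plan. When the distribution must be learned, the loss is of order $T^{2/3}$ exactly when some distribution has no hedge. In markets with preferences, these conditions show that the difficulty lies in choosing placements online, since admissions alone can be decided with bounded loss.

Two questions remain. We have not determined which rates below $T^{1/3}$ occur in case (c) of Theorem 2. Our constants also depend on the geometry of the specification, and their best dependence on the numbers of types and categories is open for stable matching.

## Appendix A: The Exponent 1/3

**Proposition 6.** *There is an instance in which every $p\in\mathcal P$ has a robust plan and $R_T=\Omega(T^{1/3})$.*

*Proof.* Take types $0,\dots,4$, and let $\mathcal P$ contain the distributions with all coordinates at least $1/10$. Types $1$ to $4$ have one action each. Type $0$ has three actions $+$, $-$ and $\circ$. For a plan with demand $y$, put $u=y_1-y_2$ and $v=y_3-y_4$. Let $V=V^+\cup V^-\cup V^\circ$, where
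$$V^\pm=\{\pm v\ge0,\ x_\circ=0,\ x_+-x_-=\pm\min(|u|,y_0)\},\qquad V^\circ=\{|v|\le|u|,\ x_+=x_-=0\}.$$
If $v\ne0$ or $u=v=0$, the plan in $V^+\cup V^-$ is robust. If $v=0\neq u$, the plan in $V^\circ$ is robust.

Let $t=\lceil T^{1/3}\rceil$ and $\varepsilon=\zeta T^{-1/6}$. Starting from the uniform distribution, move mass $\varepsilon/2$ from type 4 to type 3 to get $p'$, or from type 2 to type 1 to get $p''$. For a small constant $\zeta$, their laws on the first $t$ arrivals have total variation distance at most $1/10$. Let $G$ be the event that at least $t/20$ of these arrivals receive $\circ$.

**Case 1: $\Pr_{p'}[G]\ge1/2$.** On $G$, the outcome is at distance at least $t/20$ from $TV^\pm$. With probability tending to $1$, the realized demand has $|v|-|u|\ge\varepsilon/2$. A nearest plan in $V^\circ$ then gives $\ell\ge\varepsilon T/4$ by (1). Hence $\mathbb E_{p'}[\ell]=\Omega(t)$.

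**Case 2: $\Pr_{p'}[G]<1/2$.** Work under $p''$, and let $M_i$ be the number of type-3 arrivals minus the number of type-4 arrivals after $i$ rounds. With probability at least $1/4$, all of the following hold:

- At least $t/20$ type-0 agents in the first $t$ rounds do not receive $\circ$.
- At least $T/20$ type-0 agents arrive in the first $\lfloor T/2\rfloor$ rounds.
- $|M_{\lfloor T/2\rfloor}|\le5\sqrt T$.

Condition on such a first half. The outcome is at distance at least $t/40$ from $TV^\circ$. If at least $T/40$ agents have received $\circ$, it is also far from $TV^\pm$, so $\ell\ge t/40$.

Otherwise, at least $T/40$ type-0 agents have not received $\circ$, and the outcome is at distance at least $T/80$ from $TV^\circ$. Put $s=\lceil\varepsilon T/10\rceil$. By the Berry–Esseen theorem, $|M_{T-s}|\le\sqrt s$ with conditional probability $\Omega(\sqrt{s/T})$. Suppose that at round $T-s$ action $+$ has been used at least as often as action $-$; the other case is symmetric. With constant further probability, $M_T\le-\sqrt s$.

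We may also assume that the realized demand has $\min(|u|,y_0)\ge\varepsilon/2$. This fails with unconditional probability $e^{-\Omega(T^{2/3})}$, which changes the bound by $o(1)$.

If a nearest plan lies in $V^+$, then $2\ell\ge\sqrt s$ by (1). If it lies in $V^-$, then $T(x_--x_+)\ge\varepsilon T/2-2\ell$, whereas action $-$ was used at most $s$ more times than action $+$. This gives $3\ell\ge\varepsilon T/2-s$. In every case $\ell=\Omega(\sqrt s)$, so the conditional expected loss is
$$\Omega\big(\sqrt{s/T}\cdot\sqrt s\big)=\Omega(\varepsilon\sqrt T)=\Omega(T^{1/3}).\qquad∎$$
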